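# Global solutions and sharp solvability conditions for the Lorentzian renormalization group flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Pinamonti obtained local solutions of the Lorentzian renormalization group flow in the local potential approximation, for small data on ultrastatic spacetimes. We treat their problem on every globally hyperbolic spacetime, with no smallness assumption. For generic initial potentials we give necessary and sufficient conditions for a classical solution to exist on any prescribed range of scales. We also prove uniqueness among all classical solutions and determine the lifespan and the long-time limit. For any number of fields we prove global existence under a structural condition, which is sharp in the $O(N)$ case. Finally, we construct global solutions of the untruncated functional equation, and show that this equation is generically ill-posed for smooth data in both directions of the flow.

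## 1. Introduction

### 1.1 The problem

Let $(\mathcal M,g)$ be a globally hyperbolic spacetime of dimension at least two and signature $(-+\dots+)$. Let $P=-\Box_g+m^2+\xi\,\mathrm{Scal}$, with retarded and advanced Green operators $\Delta_R,\Delta_A$. Fix a nonzero cutoff $0\le f\in C_c^\infty(\mathcal M)$. Fix also a real symmetric $w\in C^\infty(\mathcal M^2)$, which represents the smooth part of the two-point function of the reference state.

Let $\Delta_R^s$ be the retarded Green operator of $P+sf$, and put

$$R_s=1-s\Delta_R^sf,\qquad G(s)=-\frac1{2\|f\|_1}\int_{\mathcal M} f(p)\,[(R_s\otimes R_s)w](p,p)\,d\mu_p,\qquad \sigma=G'.$$

Write $x$ for the constant field and $t=k-a$ for the scale, measured from its initial value. Let $X=[0,\ell]$ and $Q_T=X\times[0,T]$. In the local potential approximation (LPA), the flow of [DDPR] is posed in [DP] as

$$u_t=G(u_{xx})\ \text{ in }Q_T,\qquad u(\cdot,0)=\psi,\qquad u(e,\cdot)=\beta_e\quad(e=0,\ell).\tag{1}$$

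A solution is *classical* if $u,u_x,u_{xx},u_t$ are continuous on $Q_T$. This requires $\psi\in C^2$ and $\beta_e\in C^1$, and we assume no more regularity unless stated.

By Lemma 1 below, $G$ is entire. We exclude the trivial case of constant $G$. A *forward branch* is a maximal interval $J$ of positive length on which $\sigma\ge0$. It is closed, and $G$ is strictly increasing on it.

### 1.2 Previous results

The main theorem of [DP] gives unique local solutions of (1) by the Nash–Moser theorem. It assumes an ultrastatic four-dimensional spacetime, $\sigma\ge c>0$, a $C^4$ bound on the unknown, and smallness of the first derivatives of $\log\sigma(u_{xx})$. These hypotheses are arranged by taking the data and $T$ small. The authors note that it is not obvious that $\sigma>0$ can be achieved with actual quantum states.

Costeri [Co] adapted the method to two interacting scalar fields and to Dirac fields. That result is also local and within the LPA. We know of no earlier global result, necessary condition, or existence theorem beyond the LPA for this flow.

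### 1.3 One field

**Theorem A.** Suppose in (i)–(iii) that $\psi''(X)$ lies in a forward branch $J$.

**(i)** For any $T>0$, problem (1) has a classical solution if and only if, for $e=0,\ell$,

$$\beta_e(0)=\psi(e),\qquad \beta_e'(0)=G(\psi''(e)),\qquad \beta_e'([0,T])\subset G(J).\tag{2}$$

The solution is unique among all classical solutions. Its second derivative $u_{xx}$ takes values in the smallest closed interval $I$ containing $\psi''(X)$ and the two sets $(G|_J)^{-1}\beta_e'([0,T])$. Two solutions on the same branch differ in sup norm by no more than their data.

**(ii)** The solution is smooth, and analytic in $x$, near every interior point where $\sigma(u_{xx})>0$. If $\sigma>0$ on $I$ and the data are smooth and compatible to all orders at the corners, then $u\in C^\infty(Q_T)$.

**(iii)** Suppose (2) holds for all $T$ and $\beta_e'(t)\to c_e\in G(J)$ as $t\to\infty$. Then, uniformly on $X$,

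$$u_{xx}(x,t)\longrightarrow (G|_J)^{-1}\big(c_0+(c_\ell-c_0)x/\ell\big).$$

**(iv)** Let $\psi\in C^2(X)$ be arbitrary. If (1) has a classical solution for some $T>0$, then $\psi$ is real analytic at every interior point where $\sigma(\psi'')<0$.

The lifespan is therefore exactly $\inf\{t:\beta_e'(t)\notin G(J)\text{ for some }e\}$. The equation may degenerate, since $\sigma$ may vanish in $J$.

The two corner conditions in (2) are necessary, so the compatibility assumed in [DP] must be read as including them. When $\sigma(\psi'')>0$, the third condition then holds automatically for small $T$. Thus Theorem A contains the existence and uniqueness statement of [DP].

Nowhere analytic functions are residual in $C^r(X)$ for $2\le r\le\infty$. For them we get a dichotomy.

**Corollary.** Let $\psi$ be nowhere analytic. If $\sigma(\psi'')<0$ somewhere, then (1) has no classical solution, for any $T>0$ and any boundary data. Otherwise (2) is necessary and sufficient, and the boundary data $\beta_e(t)=\psi(e)+tG(\psi''(e))$ give a unique global solution.

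The first assertion is (iv). In the second case $\psi''(X)$ is an interval of positive length on which $\sigma\ge0$, so (i) applies.

### 1.4 Several fields

For $N$ real fields, let $P$ be a diagonal matrix of Klein–Gordon operators and let $w$ be matrix valued. For a symmetric $N\times N$ matrix $A$, define $R_A$ as above from $P+fA$, and put

$$F(A)=-\frac1{2\|f\|_1}\int f(p)\operatorname{tr}[(R_A\otimes R_A)w](p,p)\,d\mu_p .$$

We work on the whole field space, with no artificial boundary:

$$u_t=F(D^2u)\ \text{ on }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=\psi.\tag{3}$$

For symmetric matrices $A_-<A_+$ and $\delta>0$, set

$$\mathcal B=\{A_-<A<A_+\},\qquad \mathcal B_\delta=\{A_-+\delta\le A\le A_+-\delta\}.$$

Call $\mathcal B$ *admissible* if, for all $A\in\mathcal B$ and all symmetric $Y$, the gradient $F'(A)$ is positive definite and

$$-2\operatorname{tr}\big(F'(A)Y(A-A_-)^{-1}Y\big)\le F''(A)[Y,Y]\le 2\operatorname{tr}\big(F'(A)Y(A_+-A)^{-1}Y\big).\tag{4}$$

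This does not require $F$ to be convex or concave.

**Theorem B.** Parts (i) and (ii) hold for any smooth $F$.

**(i)** Let $\mathcal B$ be admissible, and let $\psi\in C^{1,1}_{\rm loc}(\mathbb R^N)$ satisfy $D^2\psi\in\mathcal B_\delta$ almost everywhere. Then (3) has a global solution, continuous for $t\ge0$ and smooth for $t>0$, with

$$D^2u\in\mathcal B_\delta,\qquad \|D^ju(\cdot,t)\|_\infty\le C_j\,t^{1-j/2}\quad(j\ge3).$$

It is unique among solutions whose Hessians stay in a compact subset of $\mathcal B$.

**(ii)** If $F'(A_0)>0$, then $A_\pm=A_0\pm r$ defines an admissible set for small $r>0$.

**(iii)** In the $O(N)$ case, where $P$ and $w$ are multiples of the identity matrix, $F(A)=\operatorname{tr}G(A)$. Let $\sigma>0$ on $(s_-,s_+)$ and take $A_\pm=s_\pm\mathbf 1$. Then $\mathcal B$ is admissible if and only if

$$-\frac2{s-s_-}\le\frac{\sigma'(s)}{\sigma(s)}\le\frac2{s_+-s}\qquad(s_-<s<s_+).\tag{5}$$

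If $N\ge2$ and (5) fails, there are $\delta>0$ and a smooth $\psi$ with $D^2\psi\in\mathcal B_\delta$ for which no solution keeps its Hessian in $\mathcal B_\delta$, even for a short time.

The potential $\psi$ need not be $O(N)$ invariant. The next result shows that the hypotheses can be met on arbitrarily large ranges, also by actual states.

**Proposition C.** Let $s_-<s_+$ be any real numbers.

**(a)** For every $\mathcal M$, $P$ and $f$ there is a $w$ such that $\sigma>0$ on $[s_-,s_+]$ and (5) holds.

**(b)** Let $\mathcal M=\mathbb R\times\Sigma$ be ultrastatic with $\Sigma$ compact, let $P=\partial_\tau^2-\Delta_\Sigma+m^2$ with $m>0$, and let $f=f(\tau)$. Then $w$ in (a) can be taken to be the smooth part of a quasifree Hadamard state.

Replacing $P$ by $-P$ replaces $G(s)$ by $G(-s)$, and reversing the flow replaces $G$ by $-G$. The theorems apply in all these conventions. With $-P$, the states in (b) serve for the flow towards decreasing $k$.

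### 1.5 Beyond the LPA

The untruncated one-field equation of [DP] is

$$\partial_tU_t(\phi)=-\frac12\int f(p)[(R\otimes R)w](p,p)\,d\mu_p,\qquad R=\big(1+\Delta_RU_t^{(2)}(\phi)\big)^{-1}.\tag{6}$$

Here $R$ equals the Møller operator $1-\Delta_R^UU^{(2)}$ of [DP] whenever their $\Delta_R^U$ exists. Since $U^{(2)}$ may be nonlocal, we do not impose causal support on $R$.

By a solution we mean a functional on $C^\infty(\mathcal M)\times[0,T]$ that satisfies (6) and has the following properties:

- its restriction to each finite-dimensional affine space of fields has classical regularity;
- $U_t^{(2)}(\phi)$ maps $C^\infty$ continuously to $C_c^\infty$;
- $R$ exists as a continuous operator on $C^\infty$.

For a test function $h$, put $(wh)(p)=\int w(p,p')h(p')\,d\mu_{p'}$ and

$$q(h)=\int f\,(\Delta_Rh)\,(wh)\,d\mu.$$

**Theorem D.**

**(i)** Let $h_1,\dots,h_N$ be linearly independent test functions on whose span $q$ is positive definite. Let $\psi\in C^\infty(\mathbb R^N)$ have bounded derivatives of each order $\ge2$, with $\|D^2\psi\|_\infty$ sufficiently small. Then (6) has a solution for all $t\ge0$ with $U_0(\phi)=\psi(\langle h_1,\phi\rangle,\dots,\langle h_N,\phi\rangle)$.

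**(ii)** Let $q(h)<0$. Let $\psi\in C_c^\infty(\mathbb R)$ be nonanalytic at $0$, with $\psi''(0)=0$. Then, for $U_0(\phi)=\psi(\langle h,\phi\rangle)$ and every $T>0$, either existence or uniqueness fails for (6) on $[0,T]$. If $q(h)>0$, the same holds on $[-T,0]$.

**(iii)** Let $p_*$ maximize a temporal function on $\operatorname{supp}f$, and suppose $f\,w(\cdot,p_*)\not\equiv0$. Then $q$ takes both signs on $C_c^\infty(\{f>0\})$.

The condition in (iii) is open and dense in $w$, and holds whenever $w(p_*,p_*)\ne0$. The data in Theorem D are nonlocal functionals. We make no claim about (6) with local initial data.

### 1.6 Methods and standard facts

If $u$ solves (1), then $v=u_{xx}$ solves the filtration equation $v_t=G(v)_{xx}$. For monotone $G$ its theory is classical [V]. Our $G$ need not be monotone, as in the Perona–Malik equation. For that equation, Kawohl and Kutev [KK] proved global existence for subcritical data, Kichenassamy [Ki] found the regularity obstruction behind A(iv), and Ghisi and Gobbino [GG] proved that subcritical regions expand in one dimension.

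Our necessity and uniqueness statements rest on Lemma 3: a classical solution cannot leave a closed forward branch, whatever its boundary values. We also use Kruzhkov's doubling of variables and Angenent's parameter trick [Ang]. Preservation of Hessian bounds through inverse concavity and the Legendre transform is a known idea; see [ALL], [An] (where it is credited in part to Huisken), and [H].

Write $\mathcal C^l$ for the parabolic Hölder space $C^{l,l/2}$, and let $0<\gamma<1$. Besides the weak maximum principle, we use three standard results.

- **(S)** For linear uniformly parabolic equations: Schauder estimates and solvability, and interior $W^{2,1}_p$ estimates when the leading coefficients are continuous [LSU, Ch. IV, §§5, 10].
- **(Q)** If $\Phi$ is smooth and $0<c\le\Phi'\le C$, then $v_t=\Phi(v)_{xx}$, with smooth initial and Dirichlet data compatible to first order, has a unique solution in $\mathcal C^{2+\gamma}(Q_T)$ [LSU, Ch. V, Thm 6.1].
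- **(EK)** If $H$ is concave and uniformly elliptic, a classical solution of $u_t=H(D^2u)$ on $B_1\times(0,1]$ has $\mathcal C^{2+\gamma}$ norm at most $C(\sup|u|+|H(0)|)$ on $B_{1/2}\times[1/2,1]$. Here $\gamma$ and $C$ depend only on $N$ and the ellipticity constants (Evans–Krylov; see [Li, Ch. XIV]).

## 2. The nonlinearity

**Lemma 1.** On every globally hyperbolic spacetime, $F$ and $G$ extend to entire functions. In the $O(N)$ case, $F(A)=\operatorname{tr}G(A)$.

*Proof.* Let $\mathcal O=\operatorname{supp}f$. Choose a Cauchy temporal function $\tau$ [BS], with level sets $\Sigma_\tau$, and numbers $\tau_0,\tau_1$ such that $\tau_0<\tau<\tau_1$ on $\mathcal O$.

Put $\mathsf T_Ah=\Delta_R(fAh)$. This function is supported in $J^+(\mathcal O)$, and $J^+(\mathcal O)\cap\{\tau\le\tau_1\}$ is compact. The standard energy estimate for $P$ therefore gives

$$\|\mathsf T_Ah\|_{L^2(\Sigma_\tau)}\le C|A|\int_{\tau_0}^\tau\|h\|_{L^2(\Sigma_{\tau'}\cap\mathcal O)}\,d\tau'\qquad(\tau_0\le\tau\le\tau_1).$$

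By iteration, $\|\mathsf T_A^n\|\le (C_1|A|)^n/(n-1)!$ on $L^2(\mathcal O)$. Hence $(1+\mathsf T_A)^{-1}=\sum_n(-\mathsf T_A)^n$ is entire in $A$.

The function $R_Ah-h$ has past compact support and satisfies $P(R_Ah-h)=-fAR_Ah$. So $R_A=(1+\mathsf T_A)^{-1}$ on $\mathcal O$.

Using a partition of unity and Fourier series, write $w=\sum_j a_j\otimes b_j$ near $\mathcal O\times\mathcal O$, with absolute convergence in every $C^r$ norm. Then

$$F(A)=-\frac1{2\|f\|_1}\sum_j\int f\,(R_Aa_j)\cdot(R_Ab_j)\,d\mu$$

is a locally uniformly convergent series of entire functions. In the $O(N)$ case, diagonalizing $A$ decouples the fields and gives $F(A)=\operatorname{tr}G(A)$. ∎

**Proof of Proposition C.** Condition (5) follows from $|\sigma'/\sigma|\le2/(s_+-s_-)$. So it suffices to make a positive multiple of $\sigma$ close to $1$ in $C^1[s_-,s_+]$. All error terms below are locally uniform in $s\in\mathbb C$, so they may be differentiated in $s$.

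(a) Let $\mathsf T=\Delta_Rf$, and let $L=f^{-1}P$ on $\Omega=\{f>0\}$. Then $\mathsf TL=1$ on $C_c^\infty(\Omega)$. Take a nonzero real $\chi\in C_c^\infty(\Omega)$, and set $\eta=\chi e^{i\lambda\tau}$ and $h=L^2\eta$.

Since $R_s=1-s\mathsf T+s^2R_s\mathsf T^2$, we have

$$R_sh=L^2\eta-sL\eta+s^2R_s\eta .$$

As $\lambda\to\infty$, $R_s\eta$ stays bounded in $L^2(\mathcal O)$. Also $L^j\eta=\lambda^{2j}\varrho^j\eta+O(\lambda^{2j-1})$, where $\varrho=g^{-1}(d\tau,d\tau)/f<0$. Therefore

$$\int f(R_sh)(R_s\bar h)=\int f|h|^2-2s\lambda^6\int f\varrho^3\chi^2+O(\lambda^5).$$

With $w=c\lambda^{-6}\operatorname{Re}(h\otimes\bar h)$ and a suitable real constant $c$, this gives $\sigma=1+O(\lambda^{-1})$.

(b) Start from the ground state, whose function $\sigma$ we call $\sigma_0$. Let $Y$ be a real normalized eigenfunction of $-\Delta_\Sigma+m^2$ with eigenvalue $\omega^2$. For $\kappa>0$, add

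$$\kappa\omega^2\cos(\omega(\tau-\tau'))\,Y\otimes Y$$

to the two-point function. This is a smooth symmetric bisolution of positive type, so the sum again defines a quasifree Hadamard state.

We have $R_s(e^{\pm i\omega\tau}Y)=y_\pm Y$, where $y_\pm''+(\omega^2+sf)y_\pm=0$. The product $\rho=y_+y_-$ equals $1$ in the past of $\operatorname{supp}f$ and satisfies

$$\rho'''+4(\omega^2+sf)\rho'+2sf'\rho=0.$$

Write $\rho=1-sf/(2\omega^2)+r$. Then $r$ vanishes in the past, and

$$r'''+4\omega^2r'=-4sfr'-2sf'r+O(\omega^{-2}).$$

On a fixed compact interval containing $\operatorname{supp}f$, Duhamel's formula gives $\sup|r'|\le C\omega^{-1}(\sup|r'|+\omega^{-2})$. Hence $r=O(\omega^{-3})$.

The added term contributes $-\kappa\omega^2(2\|f\|_1)^{-1}\int f\rho\,d\tau$ to $G$. Thus

$$\sigma=\sigma_0+\kappa\Big(\frac1{4\|f\|_1}\int f^2\,d\tau+O(\omega^{-1})\Big).$$

Taking $\omega$ and $\kappa$ large proves the claim. ∎

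## 3. Proof of Theorem A

### 3.1 Interior regularity

**Lemma 2.** Let $u$ be a classical solution of $u_t=G(u_{xx})$ on $[x_0-r,x_0+r]\times[t_0-r,t_0]$. Assume only that $G$ is real analytic near the range of $u_{xx}$, with $G'>0$ there. Then $u$ is smooth on $(x_0-r,x_0+r)\times(t_0-r,t_0]$, and $u(\cdot,t_0)$ is analytic at $x_0$.

*Proof.* The difference quotients $d_h=(u(x+h,t)-u(x,t))/h$ are uniformly bounded. They solve $\partial_td_h=a_h\partial_x^2d_h$, where

$$a_h=\int_0^1G'\big(\theta u_{xx}(x+h,t)+(1-\theta)u_{xx}(x,t)\big)\,d\theta.$$

The $a_h$ are equicontinuous and lie between two positive constants. By (S), the $d_h$ are bounded in $W_p^{2,1}$ on smaller rectangles with the same top. For $p>3$, Sobolev embedding bounds $\partial_xd_h$ in a Hölder space, so $u_{xx}$ is Hölder continuous. Repeated Schauder estimates for difference quotients now give smoothness.

For analyticity, shrink and translate the rectangle so that $u$ is smooth on $[-\rho,\rho]\times[0,t_1]$ and $(x_0,t_0)=(0,t_1)$. Take $\chi\in C_c^\infty(-\rho,\rho)$ with $\chi(0)=1$. For small $\lambda$, set

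$$u^\lambda(x,t)=u(x+\lambda t\chi(x),t),\qquad D_\lambda=(1+\lambda t\chi')^{-1}\partial_x,$$

$$\mathcal F(U,\lambda)=U_t-\lambda\chi D_\lambda U-G(D_\lambda^2U).$$

Then $\mathcal F(u^\lambda,\lambda)=0$.

Let $E_1\subset\mathcal C^{2+\gamma}$ consist of the functions vanishing on the parabolic boundary. Let $E_0\subset\mathcal C^\gamma$ consist of those vanishing at the two lower corners. Near $(u,0)$, the map $\mathcal F$ sends $(u+E_1)\times\mathbb R$ into $E_0$. It is analytic, by the holomorphic functional calculus in the Banach algebra $\mathcal C^\gamma$. Its partial derivative $\partial_t-G'(u_{xx})\partial_x^2:E_1\to E_0$ is an isomorphism by (S).

The curve $\lambda\mapsto u^\lambda-u\in E_1$ is continuous, so it is analytic by the analytic implicit function theorem. Evaluating at $(0,t_1)$ shows that $\lambda\mapsto u(\lambda t_1,t_1)$ is analytic. ∎

The function $u(x,-t)$ solves the equation with $-G$ in place of $G$. Applying Lemma 2 to it at $t_0=0$ proves **(iv)**. Using both time directions, a classical solution is smooth, and analytic in $x$, near each interior point where $\sigma(u_{xx})\neq0$. This proves the first statement of **(ii)**.

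### 3.2 Invariance of closed branches

**Lemma 3.** Let $u$ be a classical solution of $u_t=G(u_{xx})$ on $Q_T$, with arbitrary boundary values. If $u_{xx}(\cdot,0)$ takes values in a forward branch $J$, then so does $u_{xx}$ on all of $Q_T$.

*Proof.* The continuous function $v=u_{xx}$ satisfies $v_t=G(v)_{xx}$ in distributions. Suppose that $\alpha=\inf J$ is finite. The zeros of $\sigma$ are isolated and $J$ is maximal. So for some $\varepsilon_0>0$,

$$\sigma<0\ \text{ on }[\alpha-\varepsilon_0,\alpha),\qquad \sigma>0\ \text{ on }(\alpha,\alpha+\varepsilon_0].$$

*Step 1: truncating $v$ at $\alpha$ gives another solution.* Let $\theta$ be smooth, with $\theta'$ compactly supported in $\{\sigma\ne0\}$. Put $\eta(s)=\int_\alpha^s\theta$ and $\Psi(s)=\int_\alpha^s\theta\sigma$. In the interior of $Q_T$,

$$\eta(v)_t-\Psi(v)_{xx}=-\theta'(v)\sigma(v)v_x^2,\tag{7}$$

where the right side is read as zero wherever $v\notin\operatorname{supp}\theta'$.

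It suffices to check (7) locally. Near a point where $v\in\operatorname{supp}\theta'$, the function $v$ is smooth and (7) is the chain rule. Near any other point, $\theta(v)$ is constant and (7) is a multiple of the equation for $v$.

For $0<\varepsilon<\varepsilon_0$, make two choices of $\theta$:

- $\theta_\varepsilon^+$ is nondecreasing, equals $0$ below $\alpha+\varepsilon/2$, and equals $1$ above $\alpha+\varepsilon$;
- $\theta_\varepsilon^-$ is nonincreasing, equals $1$ below $\alpha-\varepsilon$, and equals $0$ above $\alpha-\varepsilon/2$.

Because $\sigma$ changes sign at $\alpha$, we have $\theta'\sigma\ge0$ for both choices. Letting $\varepsilon\to0$ in (7) shows that $v^+=\max(v,\alpha)$ and $v^-=\min(v,\alpha)$ both satisfy

$$v^\pm_t-G(v^\pm)_{xx}\le0.$$

These two distributions add up to $v_t-G(v)_{xx}=0$, so both vanish. With $V=\alpha-v^-\ge0$ and $Z=G(\alpha-V)-G(\alpha)$, we obtain

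$$V_t=-Z_{xx}.\tag{8}$$

*Step 2: $V$ vanishes.* Let $t_1\geq0$ be the largest time such that $V=0$ on $X\times[0,t_1]$, and suppose $t_1<T$. On a short interval $[t_1,t_2]$ we have $V\le\varepsilon_0$, and hence $0\le Z\le CV$.

Let $\zeta=\sin^2(\pi x/\ell)$. It belongs to $W_0^{2,1}(0,\ell)$, so it can be used as a test function in (8). Also $\zeta''\ge-4(\pi/\ell)^2\zeta$. On $[t_1,t_2]$ it follows that

$$\frac d{dt}\int V\zeta\,dx=-\int Z\zeta''\,dx\le4C(\pi/\ell)^2\int V\zeta\,dx .$$

Grönwall's inequality gives $V=0$ up to time $t_2$, a contradiction. Thus $v\ge\alpha$ on $Q_T$.

For a finite upper endpoint of $J$, apply the same argument to $-u$ and the nonlinearity $-G(-s)$. ∎

A classical solution satisfies $\beta_e'(t)=G(u_{xx}(e,t))$. By Lemma 3, the conditions (2) are therefore necessary.

Now take two classical solutions that start in $J$. By Lemma 3, their difference solves $y_t=ay_{xx}$, where $a\ge0$ is a bounded average of values of $\sigma$ on $J$. The weak maximum principle gives uniqueness and the sup norm estimate in (i).

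### 3.3 Existence

Assume (2), and let $\Gamma$ be the parabolic boundary of $Q_T$. Define $v_\Gamma:\Gamma\to I$ to be $\psi''$ on the bottom and $(G|_J)^{-1}\beta_e'$ on the sides. By (2), it is continuous. If $I=\{s\}$, then $u=\psi+tG(s)$ is a solution, so assume $|I|>0$.

Approximate $v_\Gamma$ uniformly by smooth $I$-valued data that are constant near each corner. Let $G_n(s)=G(s)+s/n$ on $I$, and extend $G_n$ to $\mathbb R$ so that (Q) applies. We obtain solutions $v^n$ of $v^n_t=G_n(v^n)_{xx}$. They take values in $I$ by the maximum principle.

The functions $z^n=G_n(v^n)$ satisfy

$$z^n_t=a_nz^n_{xx},\qquad 0<a_n=G_n'(v^n)\le\Lambda:=1+\max_I\sigma.\tag{9}$$

Their values lie in $G_n(I)$, an interval of length at most $\Lambda|I|$. We show that they are equicontinuous.

Fix $\varepsilon>0$. The boundary values converge uniformly. So there is $\delta\in(0,\ell)$, independent of $n$, such that $z=z^n$ differs by at most $\varepsilon$ between points of $\Gamma$ with $|x-x'|+|t-t'|\le\delta$. Put

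$$S=\max_{s\in I}|s|,\qquad K_0=S+\Lambda|I|/\delta,\qquad K=K_0+S.$$

*Step 1: at the sides, $|z(x,t_0)-z(e,t_0)|\le\varepsilon+K|x-e|$.* For $t_0=0$ this follows from the choice of $\delta$ and $K$. Let $t_0>0$. By symmetry it suffices to prove the upper bound at $e=0$. Let $c=z(0,t_0)+\varepsilon$. We may assume $c<\max G_n(I)$.

Solve

$$W'=K_0-G_n^{-1}(W),\qquad W(0)=c,$$

until $W$ reaches $\max G_n(I)$, at a point $\xi_1$. Since $\Lambda|I|/\delta\le W'\le K$, we have $\xi_1\le\delta$.

The travelling wave $\bar z=W(x+t_0-t)$ solves $G_n^{-1}(\bar z)_t=\bar z_{xx}$, as does $z$. Compare the two on

$$\{x\ge0,\ \ 0\le t\le t_0,\ \ x+t_0-t\le\xi_1\}.$$

On the slanted side, $\bar z=\max G_n(I)\ge z$. On the part that lies in $\Gamma$, $\bar z\ge c\ge z$. For fixed $n$, the difference solves a linear parabolic equation with bounded coefficients, so $z\le\bar z$.

This gives $z(x,t_0)\le c+Kx$ for $x\le\xi_1$. For $x>\xi_1$ the same bound holds because $c+K\xi_1\ge\max G_n(I)$.

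*Step 2: in space, $|z(x,t)-z(y,t)|\le\varepsilon+K|x-y|$.* This holds at $t=0$, and by Step 1 it holds when $x$ or $y$ is an endpoint. Suppose that, for some $\kappa>0$, the maximum of

$$z(x,t)-z(y,t)-K|x-y|-\kappa t$$

exceeds $\varepsilon$. It is then attained with $t>0$ and with $x\ne y$ both interior. There $z_{xx}(x,t)\le0\le z_{xx}(y,t)$. By (9), the time derivative of the displayed function is at most $-\kappa$, which is impossible at such a maximum. Now let $\kappa\to0$.

*Step 3: in time.* Let $K_1=K^2/(4\varepsilon)$, so that $K|x-x_0|\le\varepsilon+K_1(x-x_0)^2$. The functions

$$z(x_0,t_0)\pm\big[3\varepsilon+K_1(x-x_0)^2+2\Lambda K_1(t-t_0)\big]$$

are a supersolution and a subsolution of the linear equation (9). By Step 2 and the choice of $\delta$, they bound $z$ on the parabolic boundary of $X\times[t_0,\min(T,t_0+\delta)]$. On this time interval, therefore,

$$|z(x_0,t)-z(x_0,t_0)|\le3\varepsilon+2\Lambda K_1(t-t_0).$$

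*Passage to the limit.* By Arzelà–Ascoli, a subsequence of $z^n$ converges uniformly. So does $G(v^n)=z^n-v^n/n$. Since $G|_I$ is a homeomorphism onto its image, $v^n$ converges uniformly to a continuous $v:Q_T\to I$ with $v|_\Gamma=v_\Gamma$. Define

$$u(x,t)=\psi(x)+\int_0^tG(v(x,t'))\,dt'.$$

Passing to the limit in $v^n(\cdot,t)-v^n(\cdot,0)=\partial_x^2\int_0^tz^n\,dt'$ gives $u_{xx}=v$. Thus $u_{xx}$ and $u_t=G(u_{xx})$ are continuous, and so is $u_x$ by interpolation. Finally, $u(e,t)=\psi(e)+\int_0^t\beta_e'=\beta_e(t)$. This proves **(i)**.

### 3.4 Smoothness up to the boundary

Compatibility to all orders means that, for every $j$, $\beta_e^{(j)}(0)$ equals the value of $\partial_t^ju(e,0)$ computed from $\psi$ by the equation.

If also $\sigma>0$ on $I$, then (Q) applies directly to $G|_I$, suitably extended, with data $v_\Gamma$. The construction above and uniqueness give $z=u_t\in\mathcal C^{2+\gamma}(Q_T)$. This function solves

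$$z_t=\sigma\big((G|_J)^{-1}z\big)\,z_{xx}$$

with smooth data compatible to all orders. If $z\in\mathcal C^{2j+\gamma}$, the coefficient lies in the same space, and (S) gives $z\in\mathcal C^{2j+2+\gamma}$. Induction completes the proof of **(ii)**.

### 3.5 The long-time limit

Under the hypotheses of (iii), $v_\Gamma$ is uniformly continuous on the infinite parabolic boundary and has values in a compact interval $I\subset J$. The estimates of §3.3 do not depend on $T$. Hence $v$ is uniformly continuous on $X\times[0,\infty)$.

Let $\bar v$ be the claimed limit. Let $\bar v^n$ have the same end values as $\bar v$, with $\bar z^n=G_n(\bar v^n)$ affine. Then $\bar v^n$ is a stationary solution of the approximate equation, and $\bar v^n\to\bar v$ uniformly. Kato's inequality gives

$$\partial_t|v^n-\bar v^n|\le\partial_x^2|z^n-\bar z^n|.$$

Multiply by $\zeta=\sin(\pi x/\ell)$, integrate by parts, and let $n\to\infty$. For $M(t)=\int|v-\bar v|\zeta\,dx$ we obtain, in distributions,

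$$M'\le-\frac{\pi^2}{\ell^2}\int|G(v)-G(\bar v)|\,\zeta\,dx+\frac\pi\ell\sum_e|\beta_e'(t)-c_e|.$$

For each $\varepsilon>0$, strict monotonicity and compactness give $\kappa>0$ such that $|G(s)-G(s')|\ge\kappa(|s-s'|-\varepsilon)$ on $I\times I$. Thus

$$M'\le-\kappa(\pi/\ell)^2(M-\varepsilon\ell)+o(1),$$

and so $\limsup M\le\varepsilon\ell$. Hence $M\to0$. Uniform continuity upgrades this to uniform convergence, which proves **(iii)**. ∎

## 4. Proof of Theorem B

### 4.1 Part (i)

*Step 1: comparison.* Bounded subsolutions of a linear equation $y_t=a^{ij}y_{ij}$, with $a\ge0$ bounded, obey the maximum principle on $\mathbb R^N\times[0,T]$. To see this, subtract $\varepsilon(|x|^2+Ct)$ with $C$ large.

If two solutions have Hessians in a compact subset of $\mathcal B$, their difference solves such an equation. Each solution differs from its initial value by at most $Ct$. This proves uniqueness, and contraction in the sup norm.

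*Step 2: local existence.* Suppose first that $\psi$ is smooth, with bounded derivatives of each order $\ge2$. Put

$$u_0=\psi+tF(D^2\psi),\qquad E=F(D^2u_0)-\partial_tu_0.$$

On a short interval $[0,t_1]$ we have $|E|\le Ct$ and $\|E\|_{\mathcal C^\gamma}\le Ct_1^{1-\gamma/2}$. For $u=u_0+y$, equation (3) becomes

$$y_t-\operatorname{tr}\big(F'(D^2u_0)D^2y\big)=E+\mathcal N(y),\qquad y(\cdot,0)=0.$$

Here $\mathcal N(0)=0$, and $\mathcal N:\mathcal C^{2+\gamma}\to\mathcal C^\gamma$ has Lipschitz constant $O(\rho)$ on the ball of small radius $\rho$.

The Schauder constant for this Cauchy problem stays bounded as $t_1\to0$. The contraction principle therefore gives a solution that is classical up to $t=0$ and has $D^2u\in\mathcal B_{\delta/2}$. For fixed $F$ and $\mathcal B$, the time $t_1$ depends only on $\delta$ and on bounds for $D^3\psi,D^4\psi,D^5\psi$. By (S), $u$ is smooth for $t>0$.

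*Step 3: $\mathcal B_\delta$ is preserved.* The function $u-\frac12x\cdot A_-x$ is uniformly convex in $x$, with bounded Hessian. Its Legendre transform $u^*$ is therefore defined on all of $\mathbb R^N$. At corresponding points,

$$D^2u^*=(D^2u-A_-)^{-1},\qquad u^*_t=-u_t.$$

So $u_t^*=H(D^2u^*)$, where $H(B)=-F(A_-+B^{-1})$ on the convex set $\{B>(A_+-A_-)^{-1}\}$.

With $Y=B^{-1}ZB^{-1}$, differentiation gives

$$H'(B)=B^{-1}F'B^{-1}>0,\qquad H''(B)[Z,Z]=-F''[Y,Y]-2\operatorname{tr}(F'YBY).$$

Thus the left inequality in (4) says exactly that $H$ is concave.

Differentiate the equation for $u^*$ twice along a unit vector $\xi$. By concavity, $u^*_{\xi\xi}$ is a bounded subsolution of the linearized equation. It is at most $1/\delta$ initially, so by Step 1 it remains so. Hence $D^2u\ge A_-+\delta$.

The same argument for $-u$ and $-F(-A)$ uses the right inequality in (4). It gives $D^2u\le A_+-\delta$.

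*Step 4: higher derivatives.* The Hessian of $u^*$ lies in the compact convex set

$$\mathcal K=\{(A_+-A_--\delta)^{-1}\le B\le\delta^{-1}\}.$$

The infimum of the tangent planes of $H$ at points of $\mathcal K$ is concave and uniformly elliptic on all symmetric matrices. It agrees with $H$ on $\mathcal K$, so (EK) applies to $u^*$.

Fix $y_0$ and $t>0$, and consider $t^{-1}u^*(y_0+\sqrt t\,y,\,tt')$ for $(y,t')\in B_1\times[0,1]$. It solves the same equation. After subtraction of an affine function of $y$, it is bounded independently of $y_0$ and $t$, because $D^2u^*$ and $u_t^*$ are bounded. Applying (EK), and then (S) with the smooth function $H$, yields

$$|D^ju^*|\le C_jt^{1-j/2}\qquad(j\ge3).$$

At fixed time, $D_x=(D^2u^*)^{-1}D_y$. The chain rule gives the same bounds for $u$. The constants depend only on $F$, $\mathcal B$, $\delta$ and $j$.

*Step 5: continuation and approximation.* Steps 3 and 4 hold throughout the interval of existence. So from any time $t\ge t_1$, Step 2 extends the solution by a fixed amount. The solution is therefore global.

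For general $\psi$, mollify with an even kernel. The Hessians stay in the convex set $\mathcal B_\delta$, and the mollifications converge uniformly to $\psi$. By Step 1 the corresponding solutions converge uniformly. By Step 4 they converge locally smoothly for $t>0$. The limit is the required solution.

### 4.2 Part (ii)

Near $A_0$ we have $F'\ge\lambda>0$ and $|F''[Y,Y]|\le C\operatorname{tr}Y^2$. On $\mathcal B$, both $(A-A_-)^{-1}$ and $(A_+-A)^{-1}$ are at least $1/(2r)$. Hence (4) holds for small $r$ with $\lambda/r\ge C$.

### 4.3 Part (iii)

By Lemma 1, $F(A)=\operatorname{tr}G(A)$, so $F'(A)=\sigma(A)>0$ on $\mathcal B$. By Peierls' inequality, a trace function $\operatorname{tr}\varphi(B)$ is concave exactly when the scalar function $\varphi$ is concave.

By Step 3, the left inequality in (4) is therefore equivalent to concavity of $b\mapsto-G(s_-+1/b)$. At $s=s_-+1/b$, the second derivative of this function is

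$$-b^{-4}\Big(\sigma'(s)+\frac{2\sigma(s)}{s-s_-}\Big).$$

This gives the left inequality in (5). The right inequalities correspond in the same way.

Now let $N\ge2$ and suppose (5) fails at $s_0$. By symmetry, assume that the left inequality fails. For small $\delta$, put $\alpha=s_-+\delta$ and $\nu=s_0-\alpha$. Then

$$\nu>0,\qquad s_0<s_+-\delta,\qquad \nu^2\sigma'(s_0)+2\nu\sigma(s_0)<0.\tag{10}$$

The function $\varphi=\nu x_2^2/(2(1+x_1))$ is convex near $0$, and $\rho=\varphi-\nu x_2^2/2$ is $O(|x|^3)$. We extend $\varphi$ to a convex function on $\mathbb R^N$.

Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Take a smooth radial convex function $\theta$ that vanishes on $B_{1/2}$, satisfies $D^2\theta\ge1$ for $1\le|x|\le2$, and is affine in $|x|$ for $|x|\ge3$. Set

$$\varphi_r=\tfrac\nu2x_2^2+\chi(x/r)\rho(x)+Kr^3\theta(x/r).$$

The middle term has Hessian $O(r)$. For a large fixed $K$, the last term compensates for it on $r\le|x|\le2r$. Elsewhere $\varphi_r$ is locally a sum of convex functions. Thus $0\le D^2\varphi_r\le\nu+O(r)$, and $\varphi_r=\varphi$ near $0$.

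For small $r$, the datum $\psi=\frac\alpha2|x|^2+\varphi_r$ has $D^2\psi\in\mathcal B_\delta$ and bounded derivatives of each order $\ge2$. Suppose that a solution keeps its Hessian in $\mathcal B_\delta$ for a short time. The function $u_0$ of Step 2 solves the equation with error $O(t)$. Comparison, which uses only $F'>0$, gives $u=u_0+O(t^2)$. On the $x_1$-axis near $0$ this reads

$$\frac{u-\frac\alpha2x_1^2}{t}=(N-1)G(\alpha)+G\Big(\alpha+\frac\nu{1+x_1}\Big)+O(t).$$

The left side is convex in $x_1$, so its limit as $t\to0$ is convex. But the second derivative of that limit at $0$ is $\nu^2\sigma'(s_0)+2\nu\sigma(s_0)$, which is negative by (10). This is a contradiction. ∎

## 5. Proof of Theorem D

Consider a functional $U_t(\phi)=u(\langle h_1,\phi\rangle,\dots,\langle h_N,\phi\rangle,t)$. Put $A=D^2u$ and $\mathsf M_{ij}=\langle h_i,\Delta_Rh_j\rangle$. The operator $\Delta_RU^{(2)}$ has finite rank. So $1+\Delta_RU^{(2)}$ is invertible exactly when $1+\mathsf MA$ is, and then

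$$R=1-\sum_{i,j}\big[A(1+\mathsf MA)^{-1}\big]_{ij}\,(\Delta_Rh_i)\,\langle h_j,\cdot\rangle.$$

For such functionals, (6) is therefore equivalent, with no approximation, to an equation $u_t=\widetilde F(D^2u)$. The function $\widetilde F$ is rational, and regular wherever $\det(1+\mathsf MA)\ne0$. Expanding to first order in $A$ and using the symmetry of $w$ gives

$$c\cdot\widetilde F'(0)c=q\Big(\sum_ic_ih_i\Big)\qquad(c\in\mathbb R^N).\tag{11}$$

**(i)** By (11), $\widetilde F'(0)>0$. Apply Theorem B(ii) and then B(i) to $\widetilde F$. By Step 2 of §4.1, the solution is classical up to $t=0$.

**(ii)** Suppose there is exactly one solution $U$ on $[0,T]$. Equation (6) is invariant under translations of $\phi$, and $U_0$ is invariant under translations by $\ker\langle h,\cdot\rangle$. By uniqueness, $U_t$ has the same invariance.

Thus $U_t(\phi)=u(\langle h,\phi\rangle,t)$, where $u$ is a classical solution of $u_t=\widetilde F(u_{xx})$ with datum $\psi$. By (11), $\widetilde F'(u_{xx}(0,0))=q(h)<0$. Lemma 2, applied to $u(x,-t)$, shows that $\psi$ is analytic at $0$. This is a contradiction. If $q(h)>0$ and the interval is $[-T,0]$, apply Lemma 2 directly.

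**(iii)** Since $\Delta_A$ is the transpose of $\Delta_R$,

$$q(h)=\iint \mathsf k(p,p')h(p)h(p')\,d\mu_p\,d\mu_{p'},\qquad \mathsf k(\cdot,p')=\Delta_A\big(f\,w(\cdot,p')\big).$$

The kernel $\mathsf k$ is smooth, so $q$ extends to compactly supported measures.

Let $\tau$ be the temporal function in the statement. Each $\mathsf k(\cdot,p')$ is supported in $J^-(\operatorname{supp}f)\subset\{\tau\le\tau(p_*)\}$. By continuity, $\mathsf k(p_*,p')=0$ for all $p'$.

On the other hand, $P\mathsf k(\cdot,p_*)=f\,w(\cdot,p_*)$ does not vanish identically on $\Omega=\{f>0\}$. So $\mathsf k(p_1,p_*)\ne0$ for some $p_1\in\Omega$. Then

$$q(\delta_{p_1}+c\,\delta_{p_*})=\mathsf k(p_1,p_1)+c\,\mathsf k(p_1,p_*)$$

takes both signs as $c$ varies. Since $p_*\in\overline\Omega$, both point masses are weak limits of test functions supported in $\Omega$. Hence $q$ takes both signs on $C_c^\infty(\Omega)$. ∎

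## References

- [ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997).
- [An] B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, arXiv:math/0402311.
- [Ang] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).
- [BS] A. Bernal, M. Sánchez, *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Comm. Math. Phys. 257 (2005).
- [Co] B. Costeri, *A perturbative approach to the Wetterich equation for Bosonic and Fermionic interacting fields*, arXiv:2605.22436.
- [DDPR] E. D'Angelo, N. Drago, N. Pinamonti, K. Rejzner, *An algebraic QFT approach to the Wetterich equation on Lorentzian manifolds*, arXiv:2202.07580.
- [DP] E. D'Angelo, N. Pinamonti, *Local solutions of RG flow equations from the Nash–Moser theorem*, arXiv:2310.20596.
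- [GG] M. Ghisi, M. Gobbino, *On the evolution of subcritical regions for the Perona–Malik equation*, arXiv:0909.0219.
- [H] R. L. Huang, *Lagrangian mean curvature flow in pseudo-Euclidean space*, arXiv:0908.3070.
- [KK] B. Kawohl, N. Kutev, *Maximum and comparison principle for one-dimensional anisotropic diffusion*, Math. Ann. 311 (1998).
- [Ki] S. Kichenassamy, *The Perona–Malik paradox*, SIAM J. Appl. Math. 57 (1997).
- [Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
- [LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
- [V] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
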